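\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cy}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\V}{\mathcal V}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Identities on infinite subsets of groups of finite exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Longobardi, Maj and Rhemtulla asked whether an infinite group must satisfy a law $w=1$ if the equation $w=1$ has a solution in every product of infinite subsets. We show that it need not, even if the solution can always be chosen to generate a subgroup satisfying the law. We also show that these two hypotheses are not equivalent. This solves both parts of Problem 15.1 of the Kourovka Notebook. The examples are $2$-generated groups of exponent $p^2$, where $p$ is any sufficiently large prime. They come from a word $W(x,y)$ whose value in the free Burnside group $B(2,p)$ determines a non-commuting pair $(x,y)$ up to conjugacy.
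\end{abstract}

\medskip
{\bf Key words:} group law, infinite subsets, free Burnside group, word map, small cancellation, central extension

\medskip
{\bf AMS Mathematical Subject Classification:} 20E10, 20F50, 20F06, 20F65, 20F67

\section{Introduction}

Answering a question of Erd\H{o}s, B.H. Neumann \cite{N} proved that the centre of a group has finite index if every infinite subset contains two distinct commuting elements. It follows that an infinite group is abelian if any two infinite subsets $S_1,S_2$ contain commuting elements $x\in S_1$, $y\in S_2$: one applies the hypothesis to two cosets of the centre.

P. Longobardi, M. Maj and A.H. Rhemtulla \cite{LMR} asked whether every law behaves in this way. Let $\V(w)$ be the variety defined by a word $w(x_1,\dots,x_n)$. A group belongs to the class $\V(w^*)$ if any infinite subsets $S_1,\dots,S_n$ of it contain elements $s_i\in S_i$ with $w(s_1,\dots,s_n)=1$. It belongs to $\V(w^\#)$ if the $s_i$ can always be chosen so that $\la s_1,\dots,s_n\ra\in\V(w)$. Thus
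$$\V(w)\subseteq\V(w^\#)\subseteq\V(w^*),$$
and the last two classes contain all finite groups. Problem 15.1 in \cite{KT} consists of two questions.

\smallskip
{\it (a) Can an infinite group belong to $\V(w^\#)$ but not to $\V(w)$?}

{\it (b) Can an infinite group belong to $\V(w^*)$ but not to $\V(w^\#)$?}
\smallskip

The earlier results known to us say that there are no such groups in particular cases. This holds for the laws of nilpotency \cite{LMR}, for $[x,y]^2$ \cite{LM}, for the $2$-Engel law \cite{Sp}, and for $x_1^{m_1}\cdots x_n^{m_n}$ \cite{AT}. Results for restricted classes of groups are given in \cite{E}. A residually finite group is never an example, as one sees by taking cosets of normal subgroups of finite index.

\begin{theo}\label{main}
There is a word $W(x,y)$ such that, for every sufficiently large prime $p$ and for $w=W^p$, there exist infinite $2$-generated groups $P$ and $Q$ of exponent $p^2$ with the following properties.

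(a) $P\in\V(w^\#)$ and $P\notin\V(w)$.

(b) $Q\in\V(w^*)$ and $Q\notin\V(w^\#)$. Moreover, for every $x\in Q$ at most $p^2$ elements $y\in Q$ satisfy $w(x,y)\ne1$, while no infinite subgroup of $Q$ satisfies the law $w=1$.
\end{theo}

Laws holding with probability one were studied in \cite{ABGK,GGO}, for random walks and for uniform measures on balls. For the group $Q$ the method of sampling does not matter.

\begin{cy}
Let $\mu_j$ be probability measures on $Q$ with $\max_g\mu_j(g)\to0$. The probability that two independent $\mu_j$-random elements satisfy $w(x,y)=1$ tends to $1$, although no subgroup of finite index in $Q$ satisfies this law.
\end{cy}

\proof The probability that $w(x,y)\ne1$ is at most $p^2\max_g\mu_j(g)$. \endproof

Let $F$ be the free group with basis $a,b$, and let $B=F/F^p$ be the free Burnside group of exponent $p$. Theorem \ref{main} rests on two properties of $B$. Two pairs of elements are called {\it conjugate} if a single inner automorphism takes one to the other.

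\begin{theo}\label{code}
There is a word $W(x,y)$, with zero exponent sum in each variable, such that the following holds for all sufficiently large primes $p$. If $x,y\in B$ do not commute, then $W(x,y)\neq1$. If the values of $W$ on two non-commuting pairs generate conjugate subgroups of $B$, then the pairs are conjugate.
\end{theo}

\begin{theo}\label{gen}
Let $p$ be a sufficiently large prime. Every infinite subset of $B$ contains a finite subset $S$ such that, for all but finitely many $y\in B$, there is $x\in S$ with $\la x,y\ra\ne B$.
\end{theo}

Theorem \ref{code} lets us decide separately, for each conjugacy class of pairs, whether the law holds on it. The next statement is proved in the last section.

\begin{prop}\label{any}
Let $\mathcal P$ be any non-empty set of non-commuting pairs of $B$ that is closed under conjugation. There is a $2$-generated central extension $G$ of $B$ by a group of order $p$ such that $W(x,y)^p\ne1$ in $G$ if and only if the image of $(x,y)$ belongs to $\mathcal P$.
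\end{prop}

The idea of the construction is taken from A.Yu. Olshanskii's proof of Higman's embedding theorem in Burnside varieties \cite{O20}. He codes the tape words of a machine by means of aperiodic words in two letters, taken from \cite{So}. The coding maps remain injective and have disjoint images in the free Burnside group, so the Burnside relations cannot confuse two codes. In \cite{O20} the aperiodic words are evaluated at the free generators. A law is evaluated everywhere, so we need a code with the same immunity for all non-commuting pairs at once. This is what Theorem \ref{code} provides.

Words with a similar injectivity property in absolutely free groups were found by S.V. Ivanov \cite{I98} and D. Lee \cite{L}. The use of central extensions of Burnside groups goes back to S.I. Adian \cite{A}. Ivanov \cite{I89} used central extensions to control the values of a word, and Klyachko and Trofimov \cite{KlT} prescribed the number of non-solutions of an equation with coefficients.

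We work with the geometric small cancellation theory of Delzant and Gromov \cite{DG}, in the form given by R. Coulon \cite{C14}. It is recalled in Section \ref{hyp}. In Section \ref{appr} we approximate $B$ by hyperbolic groups in such a way that relations of bounded size lift from $B$. Lifting properties of this kind are also central in the work of Coulon and Sela \cite{CS}. Theorem \ref{code} is proved in Section \ref{word} and Theorem \ref{gen} in Section \ref{sub}. The latter section follows a subgroup through successive quotients, in the spirit of \cite{So} and \cite{AGM}.

\section{Hyperbolic spaces and cones}\label{hyp}

A {\it constant} is a positive number that does not depend on the groups and spaces considered, or on the two large parameters $\rho$ and $p$. Constants are fixed one after another. In the notation $O(t)$, the implied factor depends only on the constants fixed so far. The number $\rho$ is chosen after all constants, and the prime $p$ is chosen after $\rho$.

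\subsection{Isometries}

Let $X$ be a geodesic $\delta$-hyperbolic space, where $\delta\ge1$ is the constant from Theorem \ref{sc} below. We write $(z,z')_q$ for the Gromov product at $q$, and $Z^{+r}$ for the closed $r$-neighbourhood of $Z$. For an isometry $g$, put
$$\|g\|=\lim_{j\to\infty} d(z,g^jz)/j,\qquad \Fix(g,r)=\{z\mid d(z,gz)\le r\}.$$
A set $Z$ is {\it $\alpha$-quasiconvex} if all geodesics with endpoints in $Z$ lie in $Z^{+\alpha}$.

The following facts are standard; see \cite{CDP} and \cite[Section 2]{C14}. In (H2) and (H3), the space is proper and the isometries belong to a group acting properly and cocompactly.

\begin{itemize}
\item[(H1)] If $g$ moves $z$ and $z'$ by at most $r$, then it moves every point of $[z,z']$ by at most $r+O(1)$. Away from the $(r+O(1))$-neighbourhoods of the endpoints, it acts on this segment as a shift, up to an error $O(1)$.

\item[(H2)] An element $g$ of infinite order has an {\it axis}, that is, a geodesic line joining its fixed points at infinity. Every power $g^j$ acts on it as the shift by $j\|g\|$, up to $O(1)$. The set $\Fix(g,r)$ is within $r+O(1)$ of any axis.

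If $g$ has finite order, then all powers of $g$ move a common point by $O(1)$. Every point of $\Fix(g,r)$ is within $r+O(1)$ of a point that $g$ moves by $O(1)$.

\item[(H3)] If $g$, $h$ and $gh$ have finite order, then $g$ and $h$ move a common point by $O(1)$.

\item[(H4)] Let $(z_i)$ be a finite or infinite sequence with $(z_{i-1},z_{i+1})_{z_i}\le t$. Suppose that all $d(z_i,z_{i+1})$ exceed a suitable constant multiple of $t+1$. Then $d(z_i,z_j)$ is at least half the sum of the intermediate distances. A geodesic joining the ends of the sequence passes, in order, within $t+O(1)$ of all the $z_i$. It is $O(1)$-close to $[z_i,z_{i+1}]$ outside the $O(t+1)$-neighbourhoods of $z_i$ and $z_{i+1}$.

\item[(H5)] The union of all geodesics joining points of a given set is $O(1)$-quasiconvex. If $Z$ is $\alpha$-quasiconvex, a geodesic with endpoints in $Z^{+r}$ lies in $Z^{+\alpha+O(1)}$, apart from initial and terminal parts of length $r+O(1)$.
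\end{itemize}

We also use the stability of quasigeodesics and their local-to-global property, which hold in hyperbolic length spaces too. Fix a constant $r_0$ that is large compared with the error terms above.

\begin{lm}\label{log}
If $g$ has finite order and $m\ge2$, then $d(z,g^mz)\le d(z,gz)+O(\log m)$.
\end{lm}

\proof Let $q$ be moved by $O(1)$ by all powers of $g$, and put $s=d(q,z)$. Then $d(q,g^jz)=s+O(1)$, and so $(g^jz,g^{j+1}z)_q\ge s-\frac12d(z,gz)-O(1)$. The hyperbolicity inequality, applied with repeated bisection, gives $(z,g^mz)_q\ge s-\frac12d(z,gz)-O(\log m)$. \endproof

\subsection{Small cancellation}

Let $G$ act properly and cocompactly on a proper geodesic $\delta'$-hyperbolic space $X$. Let $\mathcal C$ be a union of finitely many conjugacy classes of malnormal infinite cyclic subgroups. Every $C\in\mathcal C$ has a {\it cylinder} $Y_C$. It is a strongly quasiconvex set in the sense of \cite{C14}, its Hausdorff distance from an axis of $C$ is $O(\delta')$, and its stabilizer is $C$.

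The {\it cone-off} $\dot X$ is the length space obtained by attaching to $X$ a hyperbolic cone of radius $\rho$ along each $Y_C$. The apex $v_C$ of this cone has stabilizer $C$. The {\it depth} of a point is its distance from $X$. The points of positive depth form the disjoint open balls $B(v_C,\rho)$, called the open cones. A point $z$ of such a ball has depth $\rho-d(z,v_C)$.

Let $K$ be the subgroup generated by the $p$-th powers of the elements of all $C\in\mathcal C$. Put $\bar G=G/K$ and $\bar X=\dot X/K$. Bars denote images, and depth is defined in $\bar X$ in the same way. We need the following case of the small cancellation theorem of \cite{DG,C14}; see also \cite[Section 4]{C18}.

\begin{theo}\label{sc}
There are constants $\delta,\delta_0,\Delta_0,\rho_0$ with the following property. Suppose that $\rho\ge\rho_0$, that $\delta'\le\delta_0$, that $\diam(Y_C^{+5\delta'}\cap Y_{C'}^{+5\delta'})\le\Delta_0$ for distinct $C,C'\in\mathcal C$, and that $\|c^p\|\ge10\pi\sinh\rho$ for the generators $c$ of all $C\in\mathcal C$. Then:
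\begin{itemize}
\item[(S1)] The spaces $\dot X$ and $\bar X$ are $\delta$-hyperbolic. The space $\bar X$ is proper and geodesic, and $\bar G$ acts on it properly and cocompactly.
\item[(S2)] For points of $X$ we have $d_{\dot X}\le d_X$, and $d_X\le\pi\sinh(d_{\dot X}/2)$ whenever $d_{\dot X}<2\rho$.
\item[(S3)] The stabilizer of $\bar v_C$ is the image of $C$, and it has order $p$.
\item[(S4)] Let $z\in\dot X$ be at distance at least $\rho/10$ from all apices. The ball of radius $\rho/20$ about $z$ maps isometrically onto the corresponding ball about $\bar z$, and every nontrivial element of $K$ moves $z$ by at least $\rho/5$. $\Box$
\end{itemize}
\end{theo}

Distinct apices are at least $2\rho$ apart. Hence the following holds in both $\dot X$ and $\bar X$:
\begin{equation}\label{deep}
\begin{minipage}{0.84\textwidth}
an element that moves a point of depth $>r/2$ by at most $r$ fixes the apex of the cone containing this point.
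\end{minipage}
\end{equation}

\section{Approximation of the free Burnside group}\label{appr}

\subsection{Axioms}

Let $D$ be a constant, to be fixed in Lemma \ref{step}. A pair $(G,X)$ is {\it $\epsilon$-admissible} if $G$ acts properly and cocompactly on the proper geodesic $\delta$-hyperbolic space $X$ and the following conditions hold.

\begin{itemize}
\item[(P1)] The centralizer $C(g)$ of every $g\ne1$ is infinite cyclic or has order $p$.
\item[(P2)] If $g$ and $h$ do not commute, then $\diam(\Fix(g,r_0)\cap\Fix(h,r_0))\le D$.
\item[(P3)] We have $\|g\|\ge\epsilon$ for every $g$ of infinite order.
\end{itemize}

\begin{lm}\label{marg}
Let $(G,X)$ be $\epsilon$-admissible.

(1) Commuting nontrivial elements have the same centralizer, and this centralizer is malnormal.

(2) If $g$ and $h$ do not commute, then $\diam(\Fix(g,r)\cap\Fix(h,r))\le D+O(r+1)$.
\end{lm}

\proof (1) The first claim holds because centralizers are abelian. Let $C$ be such a centralizer, and let $tCt^{-1}\cap C\ne1$ with $t\neq1$. Then $t$ normalizes $C$, so $t^{p-1}$ centralizes $C$. As $t$ has order $p$ or $\infty$, we have $t^{p-1}\ne1$. Hence $t\in C(t^{p-1})=C$.

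(2) Join two points of the intersection by a geodesic and remove parts of length $O(r+1)$ from its ends. Shifts commute. So by (H1), the element $u=[g,h]\neq1$ and its conjugates by $g$ and by $h$ move all remaining points by at most $r_0$. If the remaining part is longer than $D$, these conjugates commute with $u$ by (P2). Then $g,h\in C(u)$ by (1), a contradiction. \endproof

\subsection{The inductive step}\label{ind}

Let $(G,X)$ be $\epsilon$-admissible. Let $\mathcal C$ consist of the infinite centralizers $\la c\ra$ with $\|c\|\le1$. They form finitely many conjugacy classes, since the action is proper and cocompact. By Lemma \ref{marg}, the $5\delta$-neighbourhoods of two distinct cylinders overlap in a set of diameter at most $D+O(1)$.

Multiply the metric of $X$ by a number $\lambda\le\lambda_0$. Here $\lambda_0\le1/2$ is a small constant depending on $D$. Theorem \ref{sc} applies to the rescaled space $\lambda X$ provided
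\begin{equation}\label{large}
p\lambda\epsilon\ge10\pi\sinh\rho.
\end{equation}
We call the passage to $(\bar G,\bar X)$ the {\it $\lambda$-step}. The natural map $X\to\bar X$ is equivariant and $\lambda$-Lipschitz. The error terms in this subsection do not depend on $D$, $\lambda$ or $\epsilon$.

Put $\sigma=\rho/100$, and call a point {\it shallow} if its depth is at most $\rho/2$. Suppose that $z\in\dot X$ is shallow and $\bar g$ moves $\bar z$ by at most $\rho/20$. By (S4), exactly one preimage $g$ of $\bar g$ moves $z$ by at most $\rho/20$, and $d(z,gz)=d(\bar z,\bar g\bar z)$. We call $g$ the {\it lift of $\bar g$ at $z$}. Two consequences of uniqueness will be used.

First, if a subgroup of $\bar G$ moves $\bar z$ by at most $\sigma$, then the lifts of its elements form an isomorphic subgroup of $G$. Second, suppose that $\bar g$ moves every point of a shallow path by at most $2\sigma$. The path lifts to $\dot X$ by (S4). Advancing in steps of length at most $1$, we see that the lift of $\bar g$ is the same at all points of the lifted path.

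\begin{lm}\label{lift}
Let $g\in G$ be nontrivial and belong to no member of $\mathcal C$. Suppose that $g$ moves some point of $\dot X$ by at most $\sigma$.

(1) Every $\bar q\in\Fix(\bar g,\sigma)$ has a shallow preimage $q$ at which the lift of $\bar g$ is $g$. In particular, $\bar g$ fixes no apex.

(2) If $h\in G$ moves some point of $\dot X$ by at most $\sigma$ and $\bar t\bar h\bar t^{-1}=\bar g$, then $tht^{-1}=g$ for some preimage $t$ of $\bar t$. In particular, $C(\bar g)$ is the image of $C(g)$.
\end{lm}

\proof (1) Let $d(z,gz)\le\sigma$. By (H1), $\bar g$ moves all points of $[\bar z,\bar q]$ by at most $2\sigma$. Since $g$ fixes no apex, (\ref{deep}) shows that every point moved by $g$ by at most $3\sigma$ is shallow. We can therefore lift $[\bar z,\bar q]$ in steps of length at most $1$, starting at $z$. At each step the new point is shallow, and $g$ is the lift of $\bar g$ there.

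(2) Let $d(z',hz')\le\sigma$, and apply (1) to $\bar q=\bar t\bar z'$. The resulting point is $q=tz'$ for some preimage $t$ of $\bar t$. Both $g$ and $tht^{-1}$ are lifts of $\bar g$ at $q$, so they are equal. \endproof

\begin{lm}\label{step}
For suitable constants $D$ and $\kappa<1$, the pair $(\bar G,\bar X)$ is $\kappa\lambda$-admissible. A nontrivial element of $\bar G$ fixes at most one apex.
\end{lm}

\proof (P1). Let $\bar g\ne1$ have finite order. Suppose first that $\la\bar g\ra$ moves a shallow point by at most $\sigma$. Then the lift $g$ has finite order, so it belongs to no member of $\mathcal C$. By Lemma \ref{lift}, $\bar g$ fixes no apex and $C(\bar g)$ has order $p$.

Otherwise $\bar g$ fixes an apex $\bar v$, by (H2) and (\ref{deep}). If it fixed a second apex, then $\la\bar g\ra$ would move a shallow point of the geodesic between them by $O(1)$. So $\bar v$ is unique, and $C(\bar g)$ is its stabilizer, of order $p$.

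An element of infinite order fixes no apex, by (S3). Its centralizer is virtually cyclic, because $\bar G$ is hyperbolic. It is torsion-free by the previous cases, and hence cyclic.

(P2). Let non-commuting elements $\bar g,\bar h$ move $\bar z$ and $\bar z'$ by at most $r_0$. They move all points of $[\bar z,\bar z']$ by at most $2r_0$. They fix no common apex, so this geodesic has depth at most $r_0$. Lift it, and let $g,h$ be the lifts of $\bar g,\bar h$ along it. Its endpoints are within $r_0$ of two points of $X$, which $g$ and $h$ move by $O(1)$ in $\lambda X$, by (S2). By Lemma \ref{marg}, these two points are at most $\lambda D+O(1)$ apart in $\lambda X$. Hence $d(\bar z,\bar z')\le D/2+O(1)$, which is at most $D$ if $D$ is large enough.

(P3). Let $\bar g$ have infinite order with $\|\bar g\|<\kappa\lambda$, and put $J=\lfloor1/(\kappa\lambda)\rfloor$. The powers $\bar g,\dots,\bar g^J$ move a point of an axis by $O(1)$, uniformly in $\kappa$. This point has depth $O(1)$, so they move the image of some $z\in X$ by $O(1)$. Let $g$ be the lift of $\bar g$ at $z$. By induction, $g^j$ is the lift of $\bar g^j$ for $j\le J$. Thus $g^J$ moves $z$ by $O(1)$ in $\lambda X$.

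But $g$ has infinite order and belongs to no member of $\mathcal C$, so $\|g\|>1$ before rescaling. Hence $J\lambda=O(1)$, which is false for small $\kappa$. \endproof

\subsection{The sequence of groups}

Put $\epsilon=\kappa\lambda_0$. Let $G_0=F$ act on its Cayley tree $X_0$, with base vertex $o$. This pair is $\epsilon$-admissible if $D$ was chosen large enough. Repeated $\lambda_0$-steps give $\epsilon$-admissible pairs $(G_k,X_k)$. We call $k$ the {\it level}. When the level is clear, we keep the same letter for an element or a point and for its images.

Each step multiplies displacements by at most $\lambda_0$, so the $p$-th power of every element is eventually killed. Only $p$-th powers are used as relators. Hence the direct limit of the groups $G_k$ is $B$. By (P1), the centralizer of every nontrivial element of $B$ has order $p$.

\begin{lm}\label{tower}
Put $f(r)=\pi\lambda_0^{-1}\sinh(r/2)$.

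(1) A nontrivial element of $G_k$ that moves some point of $X_k$ by at most $\sigma$ has nontrivial image in $B$.

(2) Let $z\in X_k$. An element of $G_{k+1}$ that moves the image of $z$ by at most $r\le\sigma$ has a preimage in $G_k$ moving $z$ by at most $f(r)$.

(3) Let $g,h\in G_k$ be nontrivial, and suppose that each moves some point by at most $\sigma/10$. If their images generate conjugate subgroups of $B$, then $C(g)$ and $C(h)$ are conjugate in $G_k$.

(4) Let $g\in F$ have nontrivial image in $B$. For all large $k$, the set $\Fix(g,r_0)\subseteq X_k$ has diameter $O(1)$, where the bound does not depend on $g$.
\end{lm}

\proof Claims (1) and (2) follow from (S4) and (S2).

(3) The images of $g$ and $h$ have conjugate centralizers at some level. It therefore suffices to descend one step, from $\bar G$ to $G$. If $g$ and $h$ both lie in members of $\mathcal C$, then each of $\bar g,\bar h$ fixes a unique apex. These apices lie in one orbit, so $C(g)$ and $C(h)$ are conjugate.

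Otherwise we may assume that $g$ lies in no member of $\mathcal C$. A conjugate $\bar h'$ of $\bar h$ belongs to the cyclic group $C(\bar g)$. By (H2), $\bar g$ and $\bar h'$ move a common point $\bar q$ by at most $\sigma/4$. Take $q$ as in Lemma \ref{lift}(1), and let $h'$ be the lift of $\bar h'$ at $q$. The commutator $[g,h']\in K$ moves $q$ by at most $\sigma$, so it is trivial. Thus $C(h')=C(g)$. Now Lemma \ref{lift}(2), applied to $h'$, shows that $h'$ is conjugate to $h$.

(4) From some level on, $g$ has order $p$. Its centralizer is finite and the action is proper and cocompact, so the diameter $d_k$ of $\Fix(g,r_0)$ is finite. By Lemma \ref{lift}(1), (\ref{deep}), (S2) and (H2), the set $\Fix(g,r_0)$ at level $k+1$ is within $O(1)$ of the image of this set at level $k$. Hence $d_{k+1}\le\lambda_0d_k+O(1)$. \endproof

\section{An injective word map}\label{word}

\subsection{Products of long powers}

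Let $R\ge1$. An {\it $R$-product} in $G_k$ is an expression
$$g=T_1A^{m_1}T_2A^{m_2}\cdots T_nA^{m_n},\qquad n\ge1,$$
with the following properties. The element $A$ has infinite order, and no $T_i$ commutes with $A$. The elements $A,T_1,\dots,T_n$ move a common point $z$ by at most $R$. Finally, $|m_i|\ge c_1R$, where the constant $c_1$ is chosen large enough for the next two lemmas.

Extend $T_i$ and $m_i$ periodically to all $i\in\mathbb Z$, and define
$$g_1=T_1,\qquad g_{i+1}=g_iA^{m_i}T_{i+1},\qquad A_i=g_iAg_i^{-1}.$$
Then $g_{i+n}=gg_i$. By malnormality of $C(A)$, the elements $A_i$ and $A_{i+1}$ do not commute.

\begin{lm}\label{prod}
An $R$-product $g$ has infinite order. Every axis of $g$ contains points $z_i$, $i\in\mathbb Z$, which follow one another in the direction of $g$ and satisfy
$$d(z_i,z_{i+1})=|m_i|\,\|A\|+O(R),\qquad d(A_i^{m_i}z_i,z_{i+1})=O(R).$$
The element $A_i$ moves all points of $[z_i,z_{i+1}]$ by $O(R)$.
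\end{lm}

\proof Put $q_i=g_iz$. The point $q_{i+1}$ is within $R$ of $A_i^{m_i}q_i$, so $d(q_i,q_{i+1})=|m_i|\,\|A\|+O(R)$ by (H2). By (H1), $A_i$ moves all points of $[q_i,q_{i+1}]$ by $O(R)$. Since $A_{i-1}$ and $A_i$ do not commute, Lemma \ref{marg}(2) gives $(q_{i-1},q_{i+1})_{q_i}=O(R)$.

As $\|A\|\ge\epsilon$, we can apply (H4) when $c_1$ is large. So $g$ has infinite order, and we take for $z_i$ a point of the axis nearest to $q_i$. \endproof

\begin{lm}\label{match}
Let $g$ and $g'$ be commuting $R$-products, with primes marking the data of $g'$. There is a bijection $j(i)=\pm i+j_0$ of $\mathbb Z$ such that
$$C(A_i)=C(A'_{j(i)}),\qquad |m_i|\,\|A\|=|m'_{j(i)}|\,\|A'\|+O(R).$$
If the sign is $+$, we may use a common axis, and then $d(z_i,z'_{j(i)})=O(R)$.

Moreover, every nontrivial $t\in C(g)$ satisfies $\|t\|\ge\epsilon\min_i|m_i|-O(R)$.
\end{lm}

\proof A common axis of $g$ and $g'$ is divided into the segments $I_i=[z_i,z_{i+1}]$, and also into the segments $I'_j=[z'_j,z'_{j+1}]$. By Lemma \ref{marg}(2), there is a bound $s=O(R)$ such that $A_i$ and $A'_j$ commute whenever $I_i\cap I'_j$ is longer than $s$. All the segments are longer than $3s$ if $c_1$ is large.

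Thus every $I_i$ has an overlap longer than $s$ with some $I'_j$. If this happened for two indices $j$, it would happen for two consecutive ones. Then $A'_j$ and $A'_{j+1}$ would commute, which is impossible. The same holds with the two products exchanged. So the two subdivisions agree up to $O(R)$, which proves the first part.

Apply this to $g$ and to the expression for $tgt^{-1}=g$ obtained by conjugating all the data. Since $t$ preserves the direction of the axis, there is $j_0$ with $d(tz_i,z_{i+j_0})=O(R)$ and $tC(A_i)t^{-1}=C(A_{i+j_0})$ for all $i$. If $j_0=0$, then $t\in C(A_0)\cap C(A_1)=1$. So $j_0\ne0$, and the estimate follows. \endproof

\subsection{The word $W$}

For large integer constants $M_1\ll M_2\ll M$, put
\begin{align*}
U(x,y)&=x^{M_1}y^{M_1^2}(xy)^{M_1^3},\\
A(x,y)&=U^{M_2}x\,U^{2M_2}y,\\
W(x,y)&=xA^{M}\,xA^{2M}\,x^{-2}A^{3M}\,yA^{4M}\,yA^{5M}\,y^{-2}A^{-15M}.
\end{align*}
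Both exponent sums of $W$ are zero.

\begin{lm}\label{norm}
The constants $M_1$, $M_2$ and a constant $R$ can be chosen so that every non-commuting pair of $B$ has a preimage $(x,y)$ in some $G_k$ with the following properties. The element $A=A(x,y)$ has infinite order and commutes with neither $x$ nor $y$. The elements $x^{\pm1},x^{\pm2},y^{\pm1},y^{\pm2},A$ move a common point by at most $R$.
\end{lm}

\proof Let $E_0$ be a constant exceeding the bound in (H3). Consider the least level at which some preimage of the pair moves a common point by at most $E_0$. If this level is $0$, take this preimage.

Otherwise call the level $k+1$. The two elements fix no common apex, so by (\ref{deep}) they move the image of a point $z\in X_k$ by at most $2E_0$. By Lemma \ref{tower}(2), they have preimages $x,y\in G_k$ moving $z$ by at most $f(2E_0)$. By minimality of the level and (H3), one of $x,y,xy$ has infinite order.

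In either case, $x$ and $y$ move a point $z$ by at most a constant $E_1$, and one of $x,y,xy$ has infinite order. Let $h$ be the last element of infinite order in this list, and let $m$ be its exponent in $U$. Then $U$ is conjugate to $Th^m$, where $T$ is the product of the other two factors. The factors preceding $h^m$ in $U$ move $z$ by $O(m/M_1)$. Those following it move $z$ by $O(\log M_1)$, by Lemma \ref{log}.

Let $M_1$ be large. If $T\notin C(h)$, Lemma \ref{prod} applies to $Th^m$. If $T\in C(h)$, then $Th^m$ is a nontrivial element of the infinite cyclic group $C(h)$. In both cases $U$ has infinite order. Fix $M_1$. Now $U$ moves $z$ by $O(1)$.

At most one of $x,y$ commutes with $U$. If neither does, then $A$ is conjugate to $xU^{2M_2}yU^{M_2}$. If $x$ does, then $A$ is conjugate to $xyU^{3M_2}$. If $y$ does, then $A$ is conjugate to $yxU^{3M_2}$. For large $M_2$, Lemmas \ref{prod} and \ref{match} apply to the relevant expression. So $A$ has infinite order, and $\|t\|\ge\epsilon M_2-O(1)>E_1$ for all nontrivial $t\in C(A)$. Since $\|x\|,\|y\|\le E_1$, neither $x$ nor $y$ belongs to $C(A)$. Finally, fix $M_2$ and then $R$. \endproof

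{\bf Proof of Theorem \ref{code}.} Let $M$ be large compared with $R$. For a pair given by Lemma \ref{norm}, $W(x,y)$ is an $R$-product with
\begin{align*}
(T_1,\dots,T_6)&=(x,x,x^{-2},y,y,y^{-2}),\\
m_i=Me_i,\qquad (e_1,\dots,e_6)&=(1,2,3,4,5,-15).
\end{align*}
It is nontrivial and moves a point by $O(MR)$, which is less than $\sigma/10$. By Lemma \ref{tower}(1), its image in $B$ is nontrivial.

Now take two pairs $(x,y)$ and $(x',y')$ given by Lemma \ref{norm}, at levels $k\le k'$. Suppose that the values $W$ and $W'$ generate conjugate subgroups of $B$. Map the first pair to $G_{k'}$. By Lemma \ref{tower}(1), $W$ remains nontrivial, and $A$ still commutes with neither $x$ nor $y$. By Lemma \ref{tower}(3), after conjugating the second pair we have $C(W)=C(W')$.

If $A$ had finite order in $G_{k'}$, then $\|W\|=O(\log M)$ by Lemma \ref{log}. This contradicts the bound $\|W\|\ge\epsilon M-O(R)$ given by Lemma \ref{match} for $W'$. So $W$ and $W'$ are commuting $R$-products in $G_{k'}$.

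Let $j(i)$ be the bijection from Lemma \ref{match}. The elements $A_i$ and $A'_{j(i)}$ are powers of one element $c$, with $\|c\|\ge\epsilon$. Hence $|e_i|\,\|A\|-|e_{j(i)}|\,\|A'\|$ is an integer multiple of $\|c\|$. It is also $O(R/M)$, so it is zero.

Taking the maximum over $i$ gives $\|A\|=\|A'\|$, and therefore $|e_i|=|e_{j(i)}|$. The six numbers $|e_i|$ are distinct, so $j(i)=i+j_0$ with $j_0$ divisible by $6$. We also have $A'_{j(i)}=A_i^{\pm1}$. Both $A_i^{m_i}$ and $(A'_{j(i)})^{m_i}$ take $z_i$ to within $O(R)$ of $z_{i+1}$, so the sign is $+$.

Put $s_i=g_i^{-1}g'_{i+j_0}$. Then $s_iA's_i^{-1}=A$ for all $i$, and so $s_{i+1}s_i^{-1}\in C(A)$. The recursion for the $g_i$ gives
$$T'_{i+1}=s_i^{-1}T_{i+1}s_{i+1}.$$
For $i=0,1$ this says that $x'=s_0^{-1}xs_1=s_1^{-1}xs_2$. Hence $x^{-1}(s_1s_0^{-1})x=s_2s_1^{-1}$. Since $C(A)$ is malnormal and does not contain $x$, we obtain $s_0=s_1=s_2$ and $x'=s_2^{-1}xs_2$.

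The equation for $i=2$ now gives $s_3=s_2$. In the same way, the equations for $i=3,4$ give $s_3=s_4=s_5$ and $y'=s_3^{-1}ys_3$. So the two pairs are conjugate. $\Box$

\section{Subgroups with two generators}\label{sub}

\subsection{Cores}

Let $(G,X)$ be admissible, with base point $o$. An {\it $R$-core} of a subgroup $H\le G$ is an $H$-invariant $R$-quasiconvex set $Z\ni o$ such that
$$\diam(Z^{+r}\cap gZ^{+r})\le R+4r\qquad\text{for all } r\ge0 \text{ and } g\notin H.$$
By (H5), if $Z$ is $O(1)$-quasiconvex, it suffices to bound the lengths of geodesic segments that are $O(1)$-close to both $Z$ and $gZ$.

\begin{lm}\label{core}
There is a constant $R_*$ with the following property. Let $H$ have an $R$-core, and perform a $\lambda$-step with $\lambda R\le1$. Then $\bar H$ has an $R_*$-core. If $g\notin H$ moves $o$ by at most $1$, then $\bar g\notin\bar H$.
\end{lm}

\proof We use the rescaled metric on $X$. The core $Z$ is then a $1$-core, and all error terms below are independent of $R$ and $\lambda$.

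{\bf 1.} Let $C=\la c\ra\in\mathcal C$. If $C\le H$, then $Y_C$ is within $O(1)$ of $Z$, by quasiconvexity. Suppose that $c\notin H$. The element $c$ moves the points of $Y_C$ by $O(1)$, so $Y_C\cap Z^{+r}$ lies in $Z^{+r+O(1)}\cap cZ^{+r+O(1)}$. Its diameter is therefore $O(r+1)$. It follows that the nearest-point projection of $Y_C$ to $Z$ has diameter $O(1)$.

Let $\dot Z\subseteq\dot X$ be the union of $Z$ and the closed cones over all $Y_C$ with $C\le H$. Define a map $\dot X\to\dot Z$ as follows. On $X$ it is a nearest-point projection to $Z$, up to an error $1$. On the open cones in $\dot Z$ it is the identity. It sends each other open cone to one point of the projection of its base.

This map moves the points of $\dot Z$ by $O(1)$. By (S2), it takes points at distance at most $1$ to points at distance $O(1)$. Hence $\dot Z$ is quasi-isometrically embedded with uniform constants. So a path between two points of $\dot Z$ whose length exceeds their distance by at most $1$ stays within $O(1)$ of $\dot Z$.

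{\bf 2.} Let $g\notin H$. The sets $\dot Z$ and $g\dot Z$ have no common cone, since its unbounded base would be close to both $Z$ and $gZ$. Fix a constant $r$. A point within $r$ of both sets therefore has depth at most $r$. By (S2), it is close to a point of $X$ which is close to both $Z$ and $gZ$ in the metric of $X$, with bounds depending only on $r$. Thus
\begin{equation}\label{over}
\diam(\dot Z^{+r}\cap g\dot Z^{+r})\le\ell(r),
\end{equation}
where $\ell(r)$ depends only on $r$.

{\bf 3.} Let $z,z'\in\dot Z$. Replace $z'$ by a point of its $(H\cap K)$-orbit whose distance from $z$ is minimal up to $1$. Join them by a path $\gamma$ of length at most $d(z,z')+1$. We claim that every subpath of $\gamma$ of length $s\le\sigma$, say from $q$ to $q'$, satisfies $d(\bar q,\bar q')\ge s-2$.

Otherwise $d(q,tq')<s-2$ for some $t\in K$, and $t\ne1$ by the choice of $\gamma$. This element moves $q'$ by at most $2\sigma$. By (S4), $q'$ is within $\rho/10$ of an apex $v_C$, and $t\in C$ by (\ref{deep}). Since $q'$ is close to $\dot Z$, this cone belongs to $\dot Z$, and so $t\in H\cap K$. But then $d(z,tz')<d(z,z')-1$, contrary to the choice of $z'$.

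By the local-to-global property, the image of $\gamma$ is a uniform quasigeodesic. Hence the image $\bar Z$ of $\dot Z$ is $O(1)$-quasiconvex, and our choice of $z'$ satisfies
\begin{equation}\label{near}
d(z,z')=O(d(\bar z,\bar z')+1).
\end{equation}

Suppose that $g$ moves $o$ by at most $1$ and $\bar g=\bar h$ with $h\in H$. Applying (\ref{near}) to $o$ and $ho$, we may choose $h$ to move $o$ by $O(1)$. Then $g=h$, by uniqueness of lifts. This proves the last assertion of the lemma.

{\bf 4.} Let $\bar g\notin\bar H$, and let $r$ be a constant. Suppose that two points $\bar q,\bar q'$ at distance $\ell(r+1)+1$ are both within $r$ of $\bar Z$ and of $\bar g\bar Z$. Choose preimages $q$ and $g$ so that $q$ is within $r+1$ of both $\dot Z$ and $g\dot Z$. Then $g\notin H$, and $q$ is shallow by item {\bf 2}. Let $q'$ be the preimage of $\bar q'$ near $q$.

By (\ref{near}), the points of $\bar Z$ and $\bar g\bar Z$ near $\bar q'$ have preimages in $\dot Z$ and $g\dot Z$, respectively, within $\sigma$ of $q$. By (S4), $q'$ is within $r+1$ of both $\dot Z$ and $g\dot Z$. This contradicts (\ref{over}). By (H5), $\bar Z$ is an $O(1)$-core. \endproof

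\begin{cy}\label{proper}
Fix a constant $R$, and let $p$ be sufficiently large. Suppose that $H\le G_k$ has an $R$-core, and that $g\in G_k\setminus H$ moves $o$ by at most $1$. Then the image of $g$ in $B$ does not belong to the image of $H$.
\end{cy}

\proof Put $\lambda=\min(\lambda_0,1/R,1/R_*)$, and perform repeated $\lambda$-steps starting from $(G_k,X_k)$. All the resulting pairs are $\kappa\lambda$-admissible, since (\ref{large}) holds for large $p$. The direct limit is again $B$, and Lemma \ref{core} applies at every step. \endproof

\subsection{Equations in one variable}

By a {\it basic equation} we mean an equation over $B$ of the form
$$x^i\gamma_1x^j=\gamma_2,\qquad 0<i<p,\quad 0\le j<p,\quad(\gamma_1,\gamma_2)\ne(1,1).$$

\begin{lm}\label{eq}
A basic equation has only finitely many solutions in $B$.
\end{lm}

\proof If $j=0$ or one of $\gamma_1,\gamma_2$ is trivial, the equation prescribes a nontrivial power of $x$ or has no nontrivial solutions. Assume that we are in neither case, and fix preimages of $\gamma_1,\gamma_2$ in $F$.

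Let $E$ be a large constant. For a solution $x$, let $k+1$ be the least level at which a preimage of $x^i$ moves $o$ by at most $E$. The actions are proper, so $k$ is as large as we wish for all but finitely many solutions. By Lemma \ref{tower}(2), there is a preimage $c\in G_k$ of $x^i$ with $E<d(o,co)\le f(E)$. Put $c'=\gamma_1^{-1}c^{-1}\gamma_2$. This is a preimage of $x^j$, and it commutes with $c$ by Lemma \ref{tower}(1).

For large $k$, each $\gamma=\gamma_1^{\pm1},\gamma_2^{\pm1}$ moves $o$ by at most $1$, and $\Fix(\gamma,r_0)$ has diameter $O(1)$ by Lemma \ref{tower}(4). It follows that $(z,\gamma z)_o=O(1)$ for every point $z$, because $\gamma$ moves by at most $r_0$ the initial part of $[o,z]$ of length $(z,\gamma z)_o$. So $o$ is $O(1)$-close to the midpoint of $[z,\gamma z]$.

Apply this to the two sides of the equality $cc'=c'c$, written as
$$(c\gamma_1^{-1}c^{-1})\,\gamma_2=\gamma_1^{-1}\,(c^{-1}\gamma_2c).$$
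The left side shows that $co$ is $O(1)$-close to the midpoint of $[o,cc'o]$. The right side shows the same for $\gamma_1^{-1}c^{-1}o$, and hence for $c'o$. Thus $u=c^{-1}c'$ moves $o$ by $O(1)$, with a bound independent of $E$.

If $u=1$, then $(c\gamma_1)^2=\gamma_2\gamma_1$. This determines $c$ in $B$, since $p$ is odd.

If $u\ne1$, then $u$ moves $o$, $c^{-1}o$ and $c'o$ by $O(1)$, because it commutes with $c$ and $c'$. As $\gamma_1c'o=c^{-1}\gamma_2o$, the conjugate $\gamma_1u\gamma_1^{-1}$ also moves $o$ and $c^{-1}o$ by $O(1)$. For large $E$, Lemma \ref{marg} gives $\gamma_1\in C(u)=C(c)$. So $x\in\la\gamma_1\ra$ in $B$. In both cases there are only finitely many possibilities for $x$. \endproof

\begin{lm}\label{generic}
Every infinite subset of $B$ contains arbitrarily large finite sets of nontrivial elements in which no three elements solve the same basic equation.
\end{lm}

\proof Since centralizers are finite, we may assume that the elements of the given set pairwise do not commute. Suppose that two of them, $x_1$ and $x_2$, solve the same basic equation. Then
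$$\gamma_1^{-1}(x_2^{-i}x_1^i)\gamma_1=x_2^jx_1^{-j},\qquad x_2^{-i}x_1^i\ne1.$$
For given $i$ and $j$ this leaves at most $p$ possibilities for $\gamma_1$, and $\gamma_2$ is then determined. So each pair solves only finitely many basic equations. By Lemma \ref{eq}, we can choose the elements one at a time. \endproof

\subsection{Construction of a core}

Fix constants $r\ll l\ll E$, and put $E'=f(E)$. The constant $r$ exceeds the distances $O(1)$ between fellow-travelling segments that occur below. These come from (H4) and (H5) and depend only on $\delta$.

Let $y_0\in G_k$ be a nontrivial element moving $o$ by at most $E'$, and put $C=C(y_0)$. Let $\Lambda$ be the union of all geodesics joining points of the orbit $Co$. By (H1), $y_0$ moves all points of $\Lambda$ by at most $E'+O(1)$. Define
$$\Gamma=\{g\in G_k\mid\diam(\Lambda^{+r}\cap g\Lambda^{+r})\ge l\}.$$

\begin{lm}\label{count}
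The image of $\Gamma$ in $B$ has at most $N$ elements, where $N$ depends on $p$ but not on $k$ or $y_0$.
\end{lm}

\proof If $C$ is finite, then $\Lambda$ is within $O(1)$ of at most $p^2$ segments, each of length at most $pE'$. If $C$ is infinite, then $\Lambda$ is within $O(1)$ of the union of an axis of $C$ and the $C$-translates of a segment of length at most $E'+O(1)$. In this case a generator of $C$ has stable length between $\epsilon$ and $E'$.

In both cases there is a set $\Pi$ of pairs of points, of size bounded in terms of $p$, such that every pair of points of $\Lambda$ at distance at most $2l$ is $O(1)$-close to a $C$-translate of a pair from $\Pi$.

So every $g\in\Gamma$ can be multiplied on both sides by elements of $C$ so that it takes some $(q,q')\in\Pi$ to within $O(r)$ of another pair from $\Pi$, where $d(q,q')\ge l-O(r)$. Fix these two pairs, and fix one element $g_0$ with this property. For every other such $g$, the element $g_0^{-1}g$ moves $q$ and $q'$ by $O(r)$. Since $l\gg r$, all the elements $g_0^{-1}g$ commute with one another by Lemma \ref{marg}(2). Hence they have at most $p$ images in $B$. The image of $C$ has order $p$, so the image of $\Gamma$ has at most $p^3|\Pi|^2$ elements. \endproof

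{\bf Proof of Theorem \ref{gen}.} We divide the proof into three steps.

\medskip
{\bf 1.} In the given infinite set, choose a finite set $S$ as in Lemma \ref{generic}, with $|S|>2p^2N^2$. Fix preimages of its elements in $F$.

For a nontrivial $y\in B$, let $k+1$ be the least level at which a preimage of some generator of $\la y\ra$ moves $o$ by at most $E$. For all but finitely many $y$, the level $k$ is so large that the elements of $S$ have order $p$ in $G_k$ and all their powers move $o$ by at most $1$. Fix such a $y$.

By Lemma \ref{tower}(2), some $y_0\in G_k$ maps to a generator of $\la y\ra$ and moves $o$ by at most $E'$. Define $C,\Lambda,\Gamma$ as above. The image of $C$ in $B$ is $\la y\ra$. By minimality of $k+1$ and Lemma \ref{tower}(1), every nontrivial element of $C$ moves $o$ by more than $E$. In particular, $1\in\Gamma$.

At most $p^2N^2$ basic equations have both coefficients in the image of $\Gamma$. Choose $x\in S$ that solves none of them, and put $H=\la x,C\ra\le G_k$. The image of $H$ in $B$ is $\la x,y\ra$.

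\medskip
{\bf 2.} By the choice of $x$, no nontrivial power $x^i$ lies in $\Gamma$. Hence
$$(co,x^ic'o)_o\le l+O(1)\qquad(c,c'\in C,\ x^i\ne1).$$
Consider an element $h=x^{i_0}c_1x^{i_1}\cdots c_sx^{i_s}$, where $s\ge1$ and all factors except possibly the first and the last are nontrivial. Since $E\gg l$, (H4) applies to the points $x^{i_0}c_1\cdots c_tx^{i_t}o$, $0\le t\le s$. In particular, $h$ moves $o$ by more than $1$.

So an element of $H$ that moves $o$ by at most $1$ belongs to $\la x\ra$. The generators $a$ and $b$ move $o$ by at most $1$ and do not commute. Hence one of them is not in $H$. By Corollary \ref{proper}, it remains to find an $R$-core of $H$ for some constant $R$.

Let $Z$ be the union of all geodesics joining points of $Ho$. It is $O(1)$-quasiconvex. By (H4), each of these geodesics is divided by points, which we call {\it marks}, into pieces of length at least $0.9E$. Outside the $O(l)$-neighbourhoods of its ends, each piece is $O(1)$-close to an $H$-translate of $\Lambda$. The two pieces adjacent to a mark follow translates of the form $h\Lambda$ and $hx^i\Lambda$, where $h\in H$, $x^i\ne1$, and $ho$ is within $O(l)$ of the mark.

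\medskip
{\bf 3.} Let $g\in G_k$, and let $\tau$ be a geodesic segment that is $O(1)$-close to both $Z$ and $gZ$. Suppose that its length is a sufficiently large constant multiple of $E'$. We show that $g\in H$.

By hyperbolicity, $\tau$ is $O(1)$-close to a part of one geodesic joining points of $Ho$, and to a part of one geodesic joining points of $gHo$. So $\tau$ inherits two systems of marks.

Suppose first that the middle third of $\tau$ has no marks. Then most of it is $O(1)$-close to both $h\Lambda$ and $gh'\Lambda$, for some $h,h'\in H$. The conjugates of $y_0$ by $h$ and by $gh'$ move these points by at most $E'+O(1)$. By Lemma \ref{marg}, they commute, and so $h^{-1}gh'\in C$. Thus $g\in H$.

Now suppose that the middle third contains a mark. Replacing $g$ by $g^{-1}$ if necessary, we may assume that it belongs to the first system. After a translation by an element of $H$, the adjacent pieces follow $\Lambda$ and $x^i\Lambda$, with $x^i\neq1$, and the mark is within $O(l)$ of $o$.

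At most one mark of the second system lies within $0.4E$ of our mark. So within this distance we can choose two segments $I_1,I_2$ of length $0.1E$, one on each side of our mark, at distance at least $0.01E$ from all marks. The segment $I_1$ is $O(1)$-close to $\Lambda$ and to $g_1\Lambda$. The segment $I_2$ is $O(1)$-close to $x^i\Lambda$ and to $g_1x^j\Lambda$. Here $g_1\in gH$, and there are two possibilities:
\begin{itemize}
\item no mark of the second system lies between $I_1$ and $I_2$, and $j=0$;
\item such a mark lies between them, $x^j\ne1$, and $d(o,g_1o)\le E$.
\end{itemize}

Both $g_1$ and $x^{-i}g_1x^j$ belong to $\Gamma$. By the choice of $x$, both are trivial in $B$. Since $x^i\ne1$, this excludes the first possibility. So $g_1$ moves $o$ by at most $E$, and $g_1=1$ by Lemma \ref{tower}(1). Hence $g\in H$.

By (H5), $Z$ is an $R$-core of $H$ for a constant $R$. Therefore $\la x,y\ra\ne B$. $\Box$

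\section{Central extensions}

\subsection{Prescribing the orders of elements}

We use the following known description of the relators of $B$ for large $p$. It follows from \cite[\S19 and Theorem 31.1]{O91}; see also \cite{AO}.

\begin{lm}\label{schur}
There is a set $\mathcal X\subset F$, the set of periods, with the following properties. Every period has order $p$ in $B$. Every element of $B$ is conjugate to a power of the image of a period. The group $F^p/[F^p,F]$ is free abelian, and the elements $u^p$, $u\in\mathcal X$, form a basis of it. $\Box$
\end{lm}

{\bf Proof of Proposition \ref{any}.} Let $\Omega$ be the set of subgroups $\la W(x,y)\ra\le B$ with $(x,y)\in\mathcal P$. By Theorem \ref{code}, they have order $p$, and $\Omega$ is closed under conjugation.

By Lemma \ref{schur}, there is a homomorphism $\chi:F^p\to\mathbb Z/p\mathbb Z$, trivial on $[F^p,F]$, with the following values on periods: $\chi(u^p)=1$ if the image of $u$ generates a member of $\Omega$, and $\chi(u^p)=0$ otherwise. Then $G=F/\ker\chi$ is a central extension of $B$ by a group of order $p$.

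An element $g\in G$ with nontrivial image in $B$ is conjugate to $u^it$, where $u$ is a period, $0<i<p$, and $t$ is central with $t^p=1$. So $g^p=(u^p)^i$. It follows that $g^p\ne1$ if and only if the image of $g$ generates a member of $\Omega$. In particular, $G$ has exponent $p^2$.

Now let $x,y\in G$. If their images commute, then $W(x,y)$ has trivial image in $B$, and so $W(x,y)^p=1$. Otherwise, by Theorem \ref{code}, the image of $W(x,y)$ generates a member of $\Omega$ exactly when the image of $(x,y)$ belongs to $\mathcal P$. $\Box$

\subsection{End of the proof}

{\bf Proof of Theorem \ref{main}.} Recall that $B$ is infinite \cite{A,O91}. The groups given by Proposition \ref{any} are therefore infinite, $2$-generated, and of exponent $p^2$.

\medskip
(a) Let $\mathcal P$ be the conjugacy class of the pair $(a,b)$, and let $P$ be the corresponding extension. Then $P\notin\V(w)$. Every pair in $\mathcal P$ generates $B$, so a subgroup of $P$ whose image in $B$ is proper satisfies the law $w=1$.

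Two infinite subsets $S_1,S_2$ of $P$ have infinite images in $B$. By Theorem \ref{gen}, there are $x\in S_1$ and $y\in S_2$ whose images generate a proper subgroup. Thus $\la x,y\ra\in\V(w)$, and $P\in\V(w^\#)$.

\medskip
(b) Enumerate the non-abelian $2$-generated subgroups $H_1,H_2,\dots$ of $B$. Each $H_i$ is infinite, because a finite $p$-group has nontrivial centre, while centralizers in $B$ have order $p$.

Fix a nontrivial $x\in H_i$. Infinitely many $y\in H_i$ do not commute with $x$, and each conjugacy class of pairs contains at most $p$ of the pairs $(x,y)$. By Theorem \ref{code}, the elements $W(x,y)\in H_i$ lie in infinitely many conjugacy classes of $B$.

We can therefore choose non-commuting elements $a_i,b_i\in H_i$ so that the $a_i$ are pairwise non-conjugate in $B$. Let $\mathcal P$ consist of all conjugates of the pairs $(a_i,b_i)$, and let $Q$ be the corresponding extension.

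An element of $B$ is conjugate to at most one $a_i$, and the conjugator is determined up to a centralizer of order $p$. So this element is the first entry of at most $p$ pairs from $\mathcal P$. Hence, for every $x\in Q$, at most $p^2$ elements $y\in Q$ satisfy $w(x,y)\ne1$. In particular, $Q\in\V(w^*)$.

Every subgroup of $Q$ with non-abelian image in $B$ contains a preimage of some pair $(a_i,b_i)$, so it violates the law $w=1$. This applies to every infinite subgroup, since the abelian subgroups of $B$ are finite.

Finally, $B$ contains an infinite set of pairwise non-commuting elements. Split it into two infinite parts, and let $S_1,S_2$ be their preimages in $Q$. For all $x\in S_1$ and $y\in S_2$, the subgroup $\la x,y\ra$ has non-abelian image and so does not belong to $\V(w)$. Thus $Q\notin\V(w^\#)$. $\Box$

\end{document}
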